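# Global regularity of axisymmetric inhomogeneous Navier–Stokes flows below a threshold depending only on the energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an axisymmetric strong solution of the inhomogeneous incompressible Navier–Stokes system in $\mathbb R^3$ is global if
$$\big(\|(\rho_0-1)/r\|_{L^\infty}+\|u_0^\theta\|_{L^\infty}\big)\|u_0\|_{L^2}^2\le c,$$
where $c$ depends only on the upper and lower bounds of $\rho_0$. The earlier thresholds of Abidi–Zhang and Chen–Fang–Zhang are exponentially small in a norm involving second-order derivatives of $u_0$. We also treat densities that are non-constant or discontinuous on the axis, and velocities that have only finite energy. For large data we obtain a lifespan independent of the derivatives of $u_0$, and a sharper blow-up criterion.

## 1. Introduction

Consider on $\mathbb R^3$ the system
$$\partial_t\rho+u\cdot\nabla\rho=0,\qquad \rho(\partial_tu+u\cdot\nabla u)-\Delta u+\nabla\Pi=0,\qquad \operatorname{div}u=0. \tag{1.1}$$
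We use cylindrical coordinates $(r,\theta,z)$. We write $\|\cdot\|_p$ for the $L^p(\mathbb R^3)$ norm and $\|\cdot\|=\|\cdot\|_2$. Unless stated otherwise, the data are axisymmetric and
$$0<m\le\rho_0\le M,\qquad u_0\in H^1,\qquad \operatorname{div}u_0=0,\qquad E:=\|u_0\|^2>0 .$$
Such data generate a unique strong solution on a maximal interval $[0,T^*)$; see §2.1.

### Previous results

For $\rho\equiv1$ and $u_0^\theta=0$, global regularity is due to Ladyzhenskaya [La] and Ukhovskii–Yudovich [UY]. For variable density, put $a=1/\rho-1$, and let $\omega_0^r,\omega_0^\theta$ be components of $\operatorname{curl}u_0$.

* Abidi and Zhang [AZ] assume $u_0^\theta=0$, $a_0\in L^2$ and $\omega_0^\theta/r\in L^2$. They prove $T^*=\infty$ when $\|a_0/r\|_\infty$ is small. The threshold in their proof is exponentially small in $\|\omega_0^\theta/r\|$. They also show that $\|a/r\|_\infty$ blows up if $T^*<\infty$.
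* Chen, Fang and Zhang [CFZ, Theorem 1.1] allow swirl and give the best explicit condition of this type that I know. Besides a second smallness condition, they require
$$\|u_0^\theta\|_3+\|a_0/r\|_\infty E\le\frac1{2C}\exp\Big(-CE^{3/2}\big(\|\omega_0^\theta/r\|+\|\omega_0^r/r\|\big)\Big).\tag{1.2}$$
* The stability theorem of [AGZ] covers swirl-free velocities with regular densities sufficiently close to a constant. The paper [GWX] treats the exterior of a cylinder, where the axis is absent.

Both [AZ] and [CFZ] force the density to be constant on the axis. For $\rho\equiv1$ there are many small-swirl theorems, such as [LZ, We, LiZ]; see [BH] for a recent account. To my knowledge, none gives the energy-only condition below.

### New results

**Theorem 1.** Let $\rho_*\in[m,M]$ be a constant, and put
$$A=\|(\rho_0-\rho_*)/r\|_\infty+\|u_0^\theta\|_\infty .$$

1. There is $c_*=c_*(m,M)>0$ such that $AE\le c_*$ implies $T^*=\infty$.
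2. For each $K\ge1$ there is $\tau=\tau(m,M,K)>0$ such that $0<AE\le K$ implies $T^*>\tau A^{-2}$.

Since $|\rho_0-1|\le M|a_0|$, in the setting of [AZ] this removes the exponential factor from (1.2). It also removes the hypotheses $a_0\in L^2$ and $\omega_0^\theta/r\in L^2$.

For example, take $u_0=\mu^{3/2}\phi(\mu x)$, with $\phi$ smooth, compactly supported and swirl-free, and let $\mu\to\infty$. The scale-invariant norms of $u_0$ grow like $\mu^{1/2}$, and (1.2) requires $A\lesssim e^{-c\mu^2}$. Our threshold is independent of $\mu$.

Theorem 1 is a special case of the following result.

**Theorem 2.** Let $3/4<\alpha\le1$ and $K\ge1$. There are $\tau,c_0>0$, depending only on $m,M,\alpha,K$, with the following property. Let $L>0$ satisfy $E\le KL$, and put $R=e+L^{1/2}\|\nabla u_0\|$. Suppose that, for some $\varepsilon_0\ge0$ and some Lipschitz function $\bar\rho:\mathbb R\to[m,M]$,
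$$|\rho_0-\bar\rho(z)|+|ru_0^\theta|^2\le\varepsilon_0+(r/L)^\alpha+(r/L)^2\quad\text{a.e.},\tag{1.3}$$
$$\varepsilon_0\le c_0R^{-1}(\log R)^{-4},\qquad L\|\bar\rho'\|_\infty\le c_0(\log R)^{-5}.\tag{1.4}$$
Then $T^*>\tau L^2$.

Moreover, there is $c_*=c_*(m,M,\alpha)\in(0,1]$ such that, if these hypotheses hold with $K=1$ and $E\le c_*L$, then $T^*=\infty$. In that case $u\in L^\infty(\mathbb R_+;H^1)$, $\nabla u\in L^2(\mathbb R_+;H^1)$, and
$$\|\nabla u(t)\|^2\le C(m,M,\alpha)\,L^{-1}(1+L^2/t)^4\qquad(t>0).\tag{1.5}$$

Condition (1.4) is void when $\varepsilon_0=0$ and $\bar\rho$ is constant.

**Corollary 3.** Put $\mathcal R=e+\|u_0\|\|\nabla u_0\|$. There is $c=c(m,M)>0$ such that $T^*=\infty$ whenever $\|u_0^\theta\|_\infty E\le c$ and one of the following holds:

* (a) $\|\nabla\rho_0\|_\infty E\le c(\log\mathcal R)^{-5}$;
* (b) the essential oscillation of $\rho_0$ on $\{r\le E/c\}$ is at most $c\,\mathcal R^{-1}(\log\mathcal R)^{-4}$.

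In (a) the density may run from $m$ to $M$ along the axis. In (b) it is merely measurable, and it is unrestricted outside a tube.

**Corollary 4.** Suppose that $u_0$ belongs only to $L^2$ and that $AE\le c_*$. Then (1.1) has a global finite-energy weak solution such that, for every $t_1>0$,
$$u\in L^\infty(t_1,\infty;H^1),\qquad \partial_tu,\ \nabla^2u\in L^2(t_1,\infty;L^2).$$

The last theorem improves the weight $r^{-1}$ in the blow-up criterion of [AZ] to $r^{-1/2}$.

**Theorem 5.** If $T^*<\infty$, then for all $\rho_*\in[m,M]$ and $r_0>0$,
$$\limsup_{t\uparrow T^*}\big\|r^{-1/2}\big(|\rho(t)-\rho_*|+|ru^\theta(t)|^2\big)\big\|_{L^\infty(r\le r_0)}=\infty .$$

**Scope.** We do not prove global regularity for all values of $AE$. However, $AE$ is invariant under the scaling
$$(\rho,u)\mapsto(\rho,\mu u)(\mu^2t,\mu x).\tag{1.6}$$
Hence any sufficient condition $A\le\psi(E)$ with $E\psi(E)$ unbounded would already give global regularity for all data with $A<\infty$. Our swirl hypothesis uses a different norm from those in [CFZ, LZ, We, LiZ], and we do not claim that it contains theirs. The decay estimates of [AZ, §3] need only the global bounds in Theorem 2, so they apply here when also $a_0\in L^2$ and $u_0\in L^p$, $1\le p<2$.

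**Method.** The earlier proofs propagate $\|a/r\|_\infty$, at the cost of a factor $\exp\int\|u^r/r\|_\infty\,dt$. We instead bound the distance that particles travel. Up to logarithms, the fluid near the axis at time $t$ comes from $r\lesssim t^{1/3}$. A truncated version of $\omega^\theta/r$ tolerates a rough density perturbation of size $t^{1/4}$ there. The argument closes because $\alpha/3>1/4$.

Several ingredients are borrowed. Testing with the material derivative goes back to Hoff. Lemma 7 uses the commutator form of the div–curl lemma of Coifman–Lions–Meyer–Semmes, and a Brezis–Gallouët argument. The pairing of $\omega^\theta/r$ with $(u^\theta)^2/r$ appears in [LZ], and Nash's method was applied to $\omega^\theta/r$ in [FS].

## 2. Preliminaries

In §§2–4, the constants $c,C>0$ depend only on $m,M$.

### 2.1 Strong solutions

We use the local theory of [PZZ, Theorem 1.2, Remarks 1.1 and 2.1, Lemma 3.1]. There is a unique maximal solution such that, for $T<T^*$,
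$$u\in C([0,T];H^1),\qquad \partial_tu,\ \nabla^2u,\ \nabla\Pi,\ \sqrt t\,\nabla\partial_tu\in L^2(0,T;L^2),$$
$$\sqrt t\,\nabla^2u\in L^\infty(0,T;L^2),\qquad \nabla u\in L^1(0,T;L^\infty).$$
The density is constant along particle paths. If $T^*<\infty$, then $\|\nabla u(t)\|$ is unbounded. By uniqueness, the solution is axisymmetric.

Put $D=\|\nabla u\|^2$ and $H=\|\Delta u\|^2$. The energy identity gives
$$\|u(t)\|^2+\int_0^tD\le CE.\tag{2.1}$$
Testing with $\partial_tu$ and using the Stokes estimate gives $D'+c(H+\|\partial_tu\|^2)\le C\|u\cdot\nabla u\|^2$. By the Sobolev and Young inequalities,
$$D'+c(H+\|\partial_tu\|^2)\le C\min\{D^3,\ (ED)^{1/2}H\}.\tag{2.2}$$
As in [FGT], dividing by $(1+D)^2$ gives $\int_0^tH(1+D)^{-2}\le C(1+E)$. Also
$$\|u\|_\infty\le C(DH)^{1/4}\le C\big(1+D+H(1+D)^{-2}\big).$$
Therefore
$$\int_0^t\|u\|_\infty\le C(1+t+E).\tag{2.3}$$

Write $u=v+fe_\theta$, where $f=u^\theta$. The two summands are the even and odd parts of $u$ under reflection in a plane containing the axis, so they have the regularity of $u$. Set
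$$\Omega=\operatorname{curl}v=\omega e_\theta,\qquad P=\|\omega\|^2=\|\nabla v\|^2\le D,$$
$$G=\partial_tv+v\cdot\nabla v,\qquad F=\rho\frac{f^2}re_r .$$
Then $\operatorname{div}v=0$, $(\partial_t+v\cdot\nabla)\rho=0$, and
$$\rho G=\Delta v-\nabla\Pi+F,\qquad \rho\Big(\partial_t+v\cdot\nabla+\frac{u^r}r\Big)f=(\Delta-r^{-2})f.\tag{2.4}$$
We have $|u^r/r|\le|\nabla v|$ and, for axisymmetric $h$,
$$|\nabla(he_\theta)|^2=|\nabla h|^2+h^2/r^2,\qquad \operatorname{curl}(he_\theta)=-\partial_zh\,e_r+(\partial_rh+h/r)e_z.\tag{2.5}$$
In particular $\|\omega/r\|\le\|\Delta v\|$.

Let $D_\theta=\|\nabla(fe_\theta)\|^2=D-P$. Multiply the equation for $f$ by $-\rho^{-1}(\Delta-r^{-2})f$ and integrate. The transport terms are bounded by $CP^{1/2}D_\theta^{1/4}\|\Delta(fe_\theta)\|^{3/2}$, so
$$D_\theta'\le CP^2D_\theta.\tag{2.6}$$

### 2.2 Weighted estimates

Let $\mathbb Q=\nabla\Delta^{-1}\operatorname{div}$ and $\mathbb P=I-\mathbb Q$. The $A_2$ characteristic $[w]$ of a weight is the supremum, over cubes, of the product of the averages of $w$ and $w^{-1}$. For $\mathcal T=\partial_i\partial_j\Delta^{-1}$ we use the following results of [Hy], [CPP] and [Ca], respectively:
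$$\|\mathcal Th\|_{L^2(w)}\le C[w]\,\|h\|_{L^2(w)},\tag{2.7}$$
$$\|[\mathcal T,\varphi]h\|_{L^2(w)}\le C[w]^2\|\varphi\|_{BMO}\|h\|_{L^2(w)},\tag{2.8}$$
$$\|\nabla[\mathcal T,\varphi]h\|\le C\|\nabla\varphi\|_\infty\|h\|.\tag{2.9}$$

For $0<\delta\le1$ define
$$s=\max(r,\delta),\qquad \sigma=\min(s,1),\qquad \Lambda=\log(e/\delta).$$

**Lemma 6.** We have $[r^{-1}]+[\sigma^{-1}]\le C$ and $[\sigma^{-2}]\le C\Lambda$. For $h\in H^1$,
$$\|h/\sigma^{1/2}\|\le C\|h\|_{H^1},\qquad \|h/\sigma\|\le C\Lambda\|h\|_{H^1}.$$

*Proof.* If the distance from a cube to the axis exceeds its side length, the weights are comparable to constants on it. Any other cube lies in $\{r\le a\}$, where $a$ is three times its side length. For these cubes, use the monotonicity of $\sigma$ and
$$\int_0^a\frac{r\,dr}{\sigma}\le\frac{a^2}{\sigma(a)},\qquad \phi(a):=\int_0^a\frac{r\,dr}{\sigma^2}\le\frac{2\Lambda a^2}{\sigma(a)^2}.$$
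The weight $r^{-1}$ is treated like $\sigma^{-1}$.

Since $\operatorname{div}e_r=1/r$, we have $\int h^2/r\le2\|h\|\|\nabla h\|$. This gives the first inequality for $h$. The field $\phi(\min(r,1))r^{-1}e_r$ has divergence $1_{r<1}\sigma^{-2}$ and length at most $\Lambda/\sigma$. Hence
$$\|h/\sigma\|^2\le\|h\|^2+2\Lambda\|h/\sigma\|\|\nabla h\|,$$
which gives the second. ∎

**Lemma 7.** Let $W=\int\omega^2/r\,dx$ and $N=\mathbb Q(v\cdot\nabla v)=\mathbb QG$. For $w\in\{1,\sigma^{-1},\sigma^{-2}\}$ and divergence-free $h\in L^2$,
$$\|\mathbb Q(v_jh)\|_{L^2(w)}\le C[w]^2W^{1/2}\|h\|_{L^2(w)},\qquad \|N\|_{L^2(w)}^2\le C[w]^6W\|\omega\|_{L^2(w)}^2.\tag{2.10}$$
Furthermore,
$$\|v\|_\infty\le C\big(\|v\|+\Lambda W^{1/2}+\delta^{1/2}\|\Delta v\|\big),\tag{2.11}$$
$$\|r^{1/2}v\|_\infty\le C\big(\|v\|+\Lambda P^{1/2}+\delta^{1/2}\|\Delta v\|\big).\tag{2.12}$$

*Proof.* A circle meets a ball $B_\varrho$ of radius $\varrho$ in an arc of length at most $2\pi\varrho$. Let $\widetilde B_\varrho$ be the solid obtained by rotating the ball about the axis. For axisymmetric $\varphi\ge0$ it follows that
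$$\int_{B_\varrho}\varphi\le\varrho\int_{\widetilde B_\varrho}\varphi/r.\tag{2.13}$$
By (2.7), $\int|\nabla v|^2/r\le CW$. Thus $\varrho^{-1}\int_{B_\varrho}|\nabla v|^2\le CW$, and Poincaré's inequality gives $\|v\|_{BMO}\le CW^{1/2}$.

Since $\mathbb Q(v_jh)=[\mathbb Q,v_j]h$, (2.8) gives the first part of (2.10). Taking $h=\partial_jv$ and using (2.7) gives the second.

Now take balls centred at $x$, and let $0<a\le1$. Apply the embedding $H^2\subset L^\infty$ on $B_{\delta a}$, and compare averages over the $O(\Lambda)$ dyadic balls between $B_{\delta a}$ and $B_a$. With $v_{B_a}$ denoting the average, this gives
$$|v(x)|\le|v_{B_a}|+C\Lambda\sup_{\varrho\le a}\varrho^{-1/2}\|\nabla v\|_{L^2(B_\varrho)}+C\delta^{1/2}\|\nabla^2v\|_{L^2(B_a)}.$$
The choice $a=1$ proves (2.11).

For (2.12), take $a=\min(1,r(x)/2)$. By (2.13), the last two terms are at most $Cr(x)^{-1/2}(\Lambda P^{1/2}+\delta^{1/2}\|\Delta v\|)$. If $r(x)\le2$, Hölder's inequality gives $|v_{B_a}|\le Cr(x)^{-1/2}\|v\|_6$. If $r(x)>2$, (2.13) gives $|v_{B_a}|\le Cr(x)^{-1/2}\|v\|$. ∎

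## 3. The differential inequality

Let $I\subset(0,T^*)$ be a compact interval, and let $\delta:I\to(0,1]$ be $C^1$ and nondecreasing. Put $g=\omega/s$ and $q=f^2/r$. We use three quantities and their dissipations:
$$\begin{aligned}
Z&=\|g\|^2,& Z_1&=\|\nabla g\|^2+\|1_{r<\delta}\,g/r\|^2,\\
P&=\|\omega\|^2,& P_1&=\|\Delta v\|^2+\|G\|^2,\\
S&=\int\rho q^2,& S_1&=\|\nabla q\|^2+\|q/r\|^2.
\end{aligned}$$
By §2.1 and $|f/r|\le|\nabla u|$, the functions $Z,P,S$ are absolutely continuous on $I$, and $Z_1,P_1,S_1$ are integrable.

**Proposition 8.** There are $\kappa\in(0,1)$ and $\lambda\ge1$, depending only on $m,M$, with the following property. Put
$$Y=Z+\lambda(P+S),\qquad Y_1=Z_1+P_1+S_1 .$$
Let $\bar\rho:\mathbb R\to[m,M]$ satisfy $k:=\|\bar\rho'\|_\infty\le1$. At almost every $t\in I$ at which, for some $\varepsilon>0$,
$$|\rho-\bar\rho(z)|+|rf|^2\le\varepsilon+\kappa r^{1/2}\ \text{ on }\{r\le1\},\qquad \varepsilon\Lambda^3\le\kappa,\qquad \delta P\le\kappa^2,\tag{3.1}$$
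we have
$$Y'+cY_1\le C\beta Y,\qquad \beta=1+P+\|u\|_\infty+k^2\varepsilon^{-2}+\varepsilon^2\Lambda^6(PY)^{1/2}.\tag{3.2}$$

*Proof.* Let $Y_0=Z+P+S$, and let $\mathcal E$ be the expression $\beta Y$ with $Y$ replaced by $Y_0$ throughout. The constants in Steps 1–4 do not depend on $\kappa$, provided $\kappa$ is small enough. Splitting the integral at $r=\delta$ gives
$$W\le(PZ)^{1/2}+\delta^3Z_1.\tag{3.3}$$

**Step 1: the swirl.** Multiply the equation for $f$ by $4f^3/r^2$ and integrate:
$$S'+4\int\Big(\frac{3f^2|\nabla f|^2}{r^2}-\frac{2f^3\partial_rf}{r^3}+\frac{f^4}{r^4}\Big)=-6\int\rho\frac{u^r}rq^2 .$$
The integrand on the left is a positive definite quadratic form in $(f\nabla f/r,\ f^2/r^2)$. Its integral is therefore at least $cS_1$. On the right, the region $r>1$ contributes at most $6\|u\|_\infty S$.

For the region $r\le1$, split $v=v^{\rm in}+v^{\rm out}$ into the Biot–Savart fields of $1_{r<\delta}\Omega$ and $1_{r\ge\delta}\Omega$. For a test field $\varphi$, let $\bar\varphi$ be its average under rotations. By (2.5),
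$$\Big|\int_{r<\delta}\Omega\cdot\varphi\Big|\le\delta P^{1/2}\|\bar\varphi^\theta/r\|\le\delta P^{1/2}\|\nabla\varphi\|.$$
Hence $\|v^{\rm in}\|=\|1_{r<\delta}\Omega\|_{\dot H^{-1}}\le\delta P^{1/2}$. Also $\|v^{\rm in}\|_6\le CP^{1/2}$, so $\|v^{\rm in}\|_3\le C(\delta P)^{1/2}\le C\kappa$. The contribution of $v^{\rm in}$ is thus at most
$$C\|v^{\rm in}\|_3\|q/r\|\|q\|_6\le C\kappa S_1 .$$

Let $U=(v^{\rm out})^r/r$. Then $\|U\|^2\le P$ and $\|\nabla U\|^2\le Z$. The second bound is standard. It follows by testing
$$(\Delta+2r^{-1}\partial_r)U=\partial_z(1_{r\ge\delta}\,\omega/r)$$
with $U$, after smooth approximation of the vorticity; the boundary term on the axis has the favourable sign.

Since $q^2=(q/r)^{3/2}|rf|$, Young's inequality and (3.1) give, for $r\le1$ and any $\gamma>0$,
$$|U|q^2\le\gamma(q/r)^2+C_\gamma U^4(\varepsilon^2+r).$$
Sobolev's inequality gives $\int U^4\le CP^{1/2}Z^{3/2}$. Moreover,
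$$\int rU^4dx\le2\pi\int\sup_r(rU^2)\,dz\int r\sup_zU^2\,dr\le C\|U\|^2\|\nabla U\|^2\le CPZ,$$
where we used $rU^2\le2\int_r^\infty|U\partial_rU|\,r'dr'$ and $U^2\le2\int|U\partial_zU|\,dz$. Taking $\gamma$ and $\kappa$ small, we obtain
$$S'+cS_1\le C\mathcal E.\tag{3.4}$$

**Step 2: the meridional enstrophy.** We have $\operatorname{curl}G=(\partial_t\omega+v\cdot\nabla\omega-u^r\omega/r)e_\theta$. For $w=1$ or $w=s^{-2}$, both bounded and Lipschitz, this gives
$$\frac12\frac d{dt}\int w\omega^2=\int G\cdot\operatorname{curl}(w\Omega)+\frac12\int\Big(\partial_tw+u^r\partial_rw+\frac{2u^r}rw\Big)\omega^2.\tag{3.5}$$
Take $w=1$. Since $-\operatorname{curl}\Omega=\Delta v=\mathbb P(\rho G-F)$,
$$\tfrac12P'+\int(G-N)\cdot(\rho G-F)=\int\frac{u^r}r\omega^2 .$$
By (2.10), the right side satisfies
$$\int\frac{u^r}r\omega^2=\int(\Omega\cdot\nabla v)\cdot\Omega=-\sum_j\int\mathbb Q(v_j\Omega)\cdot\nabla\Omega_j\le C(WP)^{1/2}\|\Delta v\|.$$
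We also have $\|N\|^2\le CWP$, $\|F\|^2\le MS$ and $\|\Delta v\|\le M\|G\|+\|F\|$. Hence, by (3.3),
$$P'+cP_1\le C(WP+S)\le C\mathcal E+C\kappa^2Z_1.\tag{3.6}$$

**Step 3: weighted bounds for the acceleration.** Put
$$b=\rho-\bar\rho,\qquad X=\|bG/\sigma\|,\qquad J=\varepsilon\|G/\sigma\|+\kappa\|G/\sigma^{1/2}\|.$$
These norms are finite because $\sigma\ge\delta$. By (3.1) and $\sigma^{-2}\le1+r^{-2}$,
$$X\le J+M\|G\|,\qquad \|F/\sigma\|^2\le C(S+S_1).\tag{3.7}$$
Decomposing $\bar\rho G$ with $\mathbb P$ and $\mathbb Q$ and using (2.4), we find
$$\bar\rho G=\Delta v+\mathbb P(F-bG)+[\mathbb Q,\bar\rho]G+\bar\rho N.\tag{3.8}$$
For the first term, (2.5) gives
$$|\Delta v|\le s\big(|\nabla g|+1_{r<\delta}|g|/r\big)+2|g|,\qquad \|g\|_{H^1}^2\le Z_1+P_1 .$$
We use this pointwise bound on $r\le1$, where $s=\sigma$; on $r>1$ the weights equal $1$. For the second term we use (2.7). For the third, (2.9) gives $\|[\mathbb Q,\bar\rho]G\|_{H^1}\le C\|G\|$.

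Set $\mathcal A=Z_1^{1/2}+P_1^{1/2}+\|F/\sigma\|+X$. By Lemma 6, these bounds yield
$$\|G/\sigma\|\le C\Lambda\mathcal A+C\|N/\sigma\|,\qquad \|G/\sigma^{1/2}\|\le C\mathcal A+C\|N/\sigma^{1/2}\|.\tag{3.9}$$
Next,
$$\|\omega/\sigma\|^2\le\min\{Y_0,\ P/\delta^2\},\qquad \|\omega/\sigma^{1/2}\|^2\le\min\{(PY_0)^{1/2},\ P/\delta\}.$$
So (2.10) and (3.3) give
$$\|N/\sigma\|^2\le C\Lambda^6\big(P^{1/2}Y_0^{3/2}+\delta PZ_1\big),\qquad \|N/\sigma^{1/2}\|^2\le C\big(PY_0+\delta^2PZ_1\big).$$
Inserting these in (3.9) and using (3.1), we get $J^2\le C\kappa^2\mathcal A^2+C\mathcal E$. For small $\kappa$, (3.7) allows us to absorb the term $\kappa^2X^2$. Therefore
$$J^2+X^2\le C\kappa^2Z_1+C(P_1+S_1+\mathcal E).\tag{3.10}$$

**Step 4: the truncated quotient.** Take $w=s^{-2}$ in (3.5). Here $\partial_tw\le0$, and $\partial_rw+2w/r=0$ for $r>\delta$. With $\Phi=\operatorname{curl}(s^{-2}\Omega)$, it follows that
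$$\tfrac12Z'\le\int G\cdot\Phi+\int_{r<\delta}\frac{u^r}rg^2 .$$
The last integral is at most
$$P^{1/2}\|1_{r<\delta}\,g\|^{1/2}\|g\|_6^{3/2}\le C(\delta P)^{1/2}Z_1\le C\kappa Z_1 .$$

Let $\nu=1/\bar\rho$ and $\Psi=\operatorname{curl}(\nu s^{-2}\Omega)$. By (2.5),
$$s|\Phi|\le|\nabla g|+1_{r<\delta}|g|/r,\qquad s|\Phi-\bar\rho\Psi|\le Ck|g|.$$
In particular $\|s\Psi\|^2\le C(Z_1+Z)$. Since $\Psi$ is divergence-free, (2.4) gives
$$\int G\cdot\Phi=\int\Delta v\cdot\Psi+\int(F-bG)\cdot\Psi+\int G\cdot(\Phi-\bar\rho\Psi).$$
The last two integrals are bounded by
$$C(\|F/\sigma\|+X)(Z_1+Z)^{1/2}+Ck\varepsilon^{-1}JZ^{1/2}.$$
For the first, use $\operatorname{div}\Omega=0$ and $\partial_r(sg)\,\partial_r(g/s)=(\partial_rg)^2-1_{r>\delta}\,g^2/r^2$. Then
$$\begin{aligned}
-\int\Delta v\cdot\Psi&=\int\nabla\Omega:\nabla(\nu s^{-2}\Omega)\\
&=\int\nu\Big(|\nabla g|^2+1_{r<\delta}\frac{g^2}{r^2}\Big)+\int\nu'g\,\partial_zg\ \ge\ cZ_1-CZ .
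\end{aligned}$$
Young's inequality, (3.7) and (3.10) now give, for small $\kappa$,
$$Z'+cZ_1\le C(P_1+S_1+\mathcal E).\tag{3.11}$$

Finally, add $\lambda$ times (3.4) and (3.6) to (3.11). First choose $\lambda$ large enough to absorb $C(P_1+S_1)$. Then decrease $\kappa$ to absorb $C\lambda\kappa^2Z_1$. Since $Y_0\le Y$, (3.2) follows. ∎

## 4. Transport of the density and the swirl

Define
$$d(t)=\int_0^t\|v\|_\infty,\qquad \ell(t)=\frac32\int_0^t\|r^{1/2}v\|_\infty .$$
By Lemma 7, both are finite and continuous on $[0,T^*)$.

**Lemma 9.** Let $0<\alpha\le1$, $\eta>0$ and $k=\|\bar\rho'\|_\infty$. Suppose that
$$|\rho_0-\bar\rho|+|ru_0^\theta|^2\le\varepsilon_0+\eta(r^\alpha+r^2).$$
Then, with $\hat r=r+\ell(t)^{2/3}$,
$$|\rho(t)-\bar\rho|+|rf(t)|^2\le4\varepsilon_0+k\,d(t)+4\eta(\hat r^\alpha+\hat r^2).\tag{4.1}$$

*Proof.* Along a particle path, $z$ changes by at most $d(t)$ and $r^{3/2}$ by at most $\ell(t)$. Hence
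$$|\rho(t)-\bar\rho|\le\varepsilon_0+k\,d(t)+\eta(\hat r^\alpha+\hat r^2).$$

For the swirl, fix $\gamma>0$ and set
$$\chi(y)=\varepsilon_0^{1/2}+\eta^{1/2}(y^{\alpha/3}+y^{2/3}),\qquad \Theta=\chi\big(r^{3/2}+\ell(t)+\gamma\big).$$
The function $\chi$ is increasing and concave, so
$$(\partial_t+v\cdot\nabla)\Theta=\big(\ell'+\tfrac32r^{1/2}u^r\big)\chi'\ge0,$$
$$(\partial_r^2-r^{-1}\partial_r)\Theta=\tfrac94r\chi''-\tfrac34r^{-1/2}\chi'\le0 .$$
Consequently $h=\pm f-\Theta/r$ satisfies $h(0)\le0$ and, for $r>0$,
$$\rho(\partial_t+v\cdot\nabla+u^r/r)h\le(\Delta-r^{-2})h .$$

We check that the positive part $h_+$ is an admissible test function. On compact subintervals of $(0,T^*)$ it vanishes near the axis, because $f$ is bounded and $\Theta\ge\chi(\gamma)>0$. On $\{h>0\}$ we have $\Theta/r\le|f|$. Since $y\chi'\le\chi$, on this set
$$|\nabla(\Theta/r)|\le C|f|/r,\qquad |\partial_t\Theta|/r\le\gamma^{-1}\ell'|f| .$$
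Thus $h_+\in L^\infty_tH^1$ and $\partial_th_+\in L^1_tL^2$ locally in time. Also $h_+(t)\le|f(t)-f(0)|\to0$ in $L^2$ as $t\to0$.

Testing gives $\frac d{dt}\int\rho h_+^2\le2\|\nabla u\|_\infty\int\rho h_+^2$, so $h_+=0$. Letting $\gamma\to0$ yields $|rf|^2\le3\varepsilon_0+3\eta(\hat r^\alpha+\hat r^2)$. ∎

## 5. Proof of Theorem 2

Put $\eta=\kappa/20$. The scaling (1.6) divides $E$ and $L$ by $\mu$, and preserves $R$ and $L\|\bar\rho'\|_\infty$. We may therefore assume $L=\eta^{-1/\alpha}\ge1$. Then Lemma 9 applies, $D(0)\le R^2$, and $k\le c_0(\log R)^{-5}\le1$.

In this section constants may depend on $m,M,\alpha,K$, but never on $R$. In particular $E\le C$. We choose, in this order, a large constant $K_1\ge2$, a small $\tau\le1$, and a small $c_0\le1$. Dependence on $K_1$ or $\tau$ is shown by a subscript. For $0<t\le1$ set
$$\delta(t)=t^3,\qquad \Lambda(t)=\log(e/t^3),\qquad \varepsilon(t)=t^{1/4}\Lambda(t)^{-4}.$$
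The function $\varepsilon$ is increasing and at most $1$.

**Step 1: the initial layer.** Let $t_0=\tau R^{-4}$. For small $\tau$, (2.2) gives $T^*>t_0$, $D\le2R^2$ on $[0,t_0]$, and $\int_0^{t_0}H\le CR^2$. Choose $t_*\in[t_0/2,t_0]$ with $H(t_*)\le CR^2/t_*$.

We have $R^2\le t_*^{-1/2}$, $Z\le H$, and $S\le C\|u\|_\infty^2D\le CD^{3/2}H^{1/2}$. For small $\tau$ it follows that
$$Y(t_*)\le Ct_*^{-3/2}\le t_*^{-2},\qquad d(t_*)\le CRt_*^{3/4}\le Ct_*^{1/2},\qquad \int_0^{t_*}\delta H\le Ct_* .\tag{5.1}$$

We claim that, for $t_*\le t\le\tau$ with $t<T^*$,
$$Y(t)\le K_1t^{-2},\qquad 4\varepsilon_0+k\,d(t)+\ell(t)^{2\alpha/3}\le\varepsilon(t).\tag{5.2}$$
Fix $T\in[t_*,\tau]$ with $T<T^*$. Assume that either $T=t_*$, or (5.2) holds on $[t_*,T]$. In Steps 2 and 3 we show that (5.2) then holds on $[t_*,T]$ with both right sides halved. The claim follows by continuity. If $T=t_*$, the conclusions of Step 2 are immediate from (5.1).

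**Step 2: smoothing from the energy.** By (5.2), $\ell\le1$. For $r\le1$ we then have $\hat r\le2$, so $\hat r^2\le4\hat r^\alpha$. Also $\hat r^\alpha\le r^{1/2}+\ell^{2\alpha/3}$ there. Hence (4.1) and (5.2) give the first condition in (3.1). They also give
$$|rf|\le C(1+r)\quad\text{on }\mathbb R^3.\tag{5.3}$$
The other conditions in (3.1) hold for small $\tau$, since $\varepsilon\Lambda^3\le\tau^{1/4}$ and $\delta P\le K_1\tau$. So (3.2) holds almost everywhere on $[t_*,T]$.

By (2.1), (2.3), (5.2) and the integrability of $\varepsilon^{-2}$ on $(0,1)$,
$$\int_{t_*}^T\beta\le C+K_1^{1/2}\int_{t_*}^T\frac{P^{1/2}}{t^{1/2}\Lambda^2}\,dt\le C+CK_1^{1/2}\Big(\int_0^\tau\frac{dt}{t\Lambda^4}\Big)^{1/2}.$$
If $\tau$ is small in terms of $K_1$, the last term is at most $1$. Thus $\int_{t_*}^T\beta\le C$, with $C$ independent of $K_1$.

We next bound $Y$ by its dissipation. Since $\operatorname{div}(re_r)=2$ and $|rg|\le|\omega|$,
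$$Z=-\int rg\,\partial_rg\le(PZ_1)^{1/2}.$$
Also $P\le\|v\|\|\Delta v\|\le CP_1^{1/2}$ and $S\le M\|f\|_4^2S_1^{1/2}$. By (5.3),
$$\|f\|_4^4\le C\int(1+r^2)f^2/r^2\le C(1+D).$$
Together these give $Y^2\le C(1+D)Y_1$.

Let $y=Y\exp(-C\int_{t_*}^t\beta)$, with $C$ from (3.2). Then $y'\le-cy^2/(1+D)$. If $y(t)>0$, then (5.1), Cauchy–Schwarz and (2.1) give
$$\frac1{y(t)}\ge t_*^2+c\int_{t_*}^t\frac{dt'}{1+D}\ge t_*^2+\frac{c(t-t_*)^2}{\int_{t_*}^t(1+D)}\ge ct^2 .$$
So $Y\le C_2t^{-2}$, with $C_2$ independent of $K_1$ and $\tau$. Fix $K_1=2\max(1,C_2)$. This halves the first bound in (5.2).

Multiplying (3.2) by $\delta=t^3$ and integrating, we also obtain
$$\int_{t_*}^t\delta Y_1\le C\Big(t_*^3Y(t_*)+\int_{t_*}^t(t'^2+\beta t'^3)Y\,dt'\Big)\le Ct.\tag{5.4}$$

**Step 3: displacements.** By (5.1) and (5.4), $\int_0^t\delta^{1/2}\|\Delta v\|\le Ct$. Integrating (2.12) and using (2.1) gives
$$\ell(t)\le Ct+C\Big(\int_0^t\Lambda^2\Big)^{1/2}\le Ct^{1/2}\Lambda(t).$$
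On $[t_*,T]$, (2.11), (3.3) and $\delta\Lambda\le1$ give
$$\|v\|_\infty\le C\big(1+\Lambda P^{1/4}t^{-1/2}+(\delta Y_1)^{1/2}\big).$$
By Hölder's inequality, (2.1), (5.1) and (5.4),
$$d(t)\le Ct^{1/2}+C\Big(\int_0^t\Lambda^{4/3}t'^{-2/3}dt'\Big)^{3/4}\le Ct^{1/4}\Lambda(t).$$
Hence, on $[t_*,T]$,
$$\frac{4\varepsilon_0+kd+\ell^{2\alpha/3}}{\varepsilon(t)}\le4\varepsilon_0t_*^{-1/4}\Lambda(t_*)^4+Ck\Lambda(t_*)^5+Ct^{\alpha/3-1/4}\Lambda(t)^5 .$$
Since $\alpha>3/4$, the last term is at most $1/4$ for small $\tau$. We now fix $\tau$.

Because $t_*\ge\tau R^{-4}/2$, we have $t_*^{-1/4}\le C_\tau R$ and $\Lambda(t_*)\le C_\tau\log R$. By (1.4), the first two terms sum to at most $C_\tau c_0$, which is at most $1/4$ for small $c_0$. This halves the second bound in (5.2) and proves the claim.

**Step 4: the lifespan.** By Step 1 and (5.2), $P\le Ct^{-2}$ for $0<t<\min(\tau,T^*)$. Then (2.6) gives $(t^4D_\theta)'\le CD$. By (2.1),
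$$D(t)\le Ct^{-4}\qquad\big(0<t<\min(\tau,T^*)\big).\tag{5.5}$$
Hence $T^*>\tau$. Undoing the scaling, and renaming $\tau\eta^{2/\alpha}$ as $\tau$, proves the first assertion.

**Step 5: global existence.** Take $K=1$ and keep the normalized variables, so that $L$ and $\tau$ depend only on $m,M,\alpha$. By (2.1), there is $t_1\in(\tau/2,\tau)$ with $D(t_1)\le CE/\tau$. If $E\le c_*L$, then
$$E\,D(t_1)\le Cc_*^2L^2/\tau .$$
For small $c_*$, the second bound in (2.2) and a continuity argument give $D'+cH\le0$ on $[t_1,T^*)$. Thus $T^*=\infty$, $D$ is bounded, and $H$ is integrable. Combining this with (5.5) and rescaling gives (1.5). ∎

## 6. The remaining statements

**Proof of Theorem 1.** Apply Theorem 2 with $\alpha=1$, $\bar\rho=\rho_*$ and $\varepsilon_0=0$. Condition (1.3) holds whenever $AL\le1$. Take $L=E/c_*$ for part 1 and $L=1/A$ for part 2. ∎

**Proof of Corollary 3.** Take $\alpha=1$ and $L=E/c_*$, so that $\mathcal R\le R\le C\mathcal R$. For small $c$ we have $|ru_0^\theta|^2\le(r/L)^2$.

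In case (a), take $\bar\rho(z)=\rho_0(0,0,z)$ and $\varepsilon_0=0$. Then $|\rho_0-\bar\rho|\le\|\nabla\rho_0\|_\infty r\le r/L$.

In case (b), let $\bar\rho$ be the essential infimum of $\rho_0$ on the tube, and let $\varepsilon_0$ be its oscillation there. Outside the tube, $r/L\ge c_*/c\ge M$ for small $c$.

In both cases (1.3) and (1.4) hold once $c$ is small enough. ∎

**Proof of Corollary 4.** Mollify $u_0$ with a nonnegative radial kernel. This commutes with rotations and reflections, so it preserves axisymmetry and increases neither $E$ nor $\|u_0^\theta\|_\infty$. Theorem 2, with the fixed length $L=E/c_*$, gives global solutions $(\rho^n,u^n)$ that satisfy (1.5) and (2.1) uniformly in $n$.

By (2.2), $\partial_tu^n$ and $\nabla^2u^n$ are bounded in $L^2(t_1,\infty;L^2)$ for each $t_1>0$. By Rellich's theorem and the uniform energy bound near $t=0$, a subsequence of $u^n$ converges strongly in $L^2_{\rm loc}([0,\infty)\times\mathbb R^3)$. We may also assume that $\rho^n$ converges weakly-$*$ in $L^\infty$.

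This suffices to pass to the limit in $\rho^nu^n$ and $\rho^nu^n\otimes u^n$, and hence in the weak conservative form of (1.1), including the initial data. The uniform bounds pass to the limit by lower semicontinuity. ∎

**Proof of Theorem 5.** Suppose the quantity is bounded on $[t_1,T^*)$ for some $t_1\in(0,T^*)$. After the scaling (1.6) with small $\mu$, we may assume
$$|\rho-\rho_*|+|rf|^2\le\kappa r^{1/2}\qquad(r\le1,\ t_1\le t<T^*).$$
Apply Proposition 8 with constant $\delta$ and $\bar\rho=\rho_*$, and let $\varepsilon\downarrow0$. As long as $\delta P\le\kappa^2$,
$$Y'\le C(1+P+\|u\|_\infty)Y .$$
Since $Z(t_1)\le H(t_1)$, the value $Y(t_1)$ is bounded independently of $\delta$. By (2.1) and (2.3), $Y\le Y^*$ as long as $\delta P\le\kappa^2$, with $Y^*<\infty$ independent of $\delta$.

Choose $\delta\le1$ with $\delta Y^*<\kappa^2$. By continuity, $P\le Y^*$ on all of $[t_1,T^*)$. By (2.6), $D$ is then bounded, which contradicts $T^*<\infty$. ∎

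## References

[AGZ] H. Abidi, G. Gui, P. Zhang, Comm. Pure Appl. Math. 64 (2011), 832–881.

[AZ] H. Abidi, P. Zhang, *Global smooth axisymmetric solutions of 3-D inhomogeneous incompressible Navier–Stokes system*, arXiv:1409.2953.

[BH] T. Barker, R. Hu, *Swirl ill-posedness for incompressible fluids in (sub)critical spaces*, arXiv:2610.33973.

[Ca] A. P. Calderón, *Commutators of singular integral operators*, Proc. Nat. Acad. Sci. USA 53 (1965), 1092–1099.

[CFZ] H. Chen, D. Fang, T. Zhang, *Global axisymmetric solutions of 3D inhomogeneous incompressible Navier–Stokes systems with nonzero swirl*, Arch. Ration. Mech. Anal. 223 (2017); arXiv:1512.01051.

[CPP] D. Chung, M. C. Pereyra, C. Pérez, *Sharp bounds for general commutators on weighted Lebesgue spaces*, Trans. Amer. Math. Soc. 364 (2012); arXiv:1002.2396.

[FGT] C. Foias, C. Guillopé, R. Temam, *New a priori estimates for Navier–Stokes equations in dimension 3*, Comm. Partial Differential Equations 6 (1981), 329–359.

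[FS] H. Feng, V. Šverák, *On the Cauchy problem for axi-symmetric vortex rings*, Arch. Ration. Mech. Anal. 215 (2015), 89–123.

[GWX] Z. Guo, Y. Wang, C. Xie, *Global strong solutions to the inhomogeneous incompressible Navier–Stokes system in the exterior of a cylinder*, arXiv:2004.00236.

[Hy] T. Hytönen, *The sharp weighted bound for general Calderón–Zygmund operators*, Ann. of Math. 175 (2012), 1473–1506.

[La] O. A. Ladyzhenskaya, Zap. Nauchn. Sem. LOMI 7 (1968), 155–177.

[LiZ] Y. Liu, P. Zhang, *On the global well-posedness of 3-D axi-symmetric Navier–Stokes system with small swirl component*, arXiv:1702.06279.

[LZ] Z. Lei, Q. S. Zhang, *Criticality of the axially symmetric Navier–Stokes equations*, Pacific J. Math. 289 (2017), 169–187.

[PZZ] M. Paicu, P. Zhang, Z. Zhang, *Global unique solvability of inhomogeneous Navier–Stokes equations with bounded density*, Comm. Partial Differential Equations 38 (2013), 1208–1234; arXiv:1301.0160.

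[UY] M. R. Ukhovskii, V. I. Yudovich, J. Appl. Math. Mech. 32 (1968), 52–61.

[We] D. Wei, *Regularity criterion to the axially symmetric Navier–Stokes equations*, J. Math. Anal. Appl. 435 (2016), 402–413.
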